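# Self-similar dispersive shock waves in the cylindrical and two dimensional Benjamin–Ono equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Along a parabolic front the two dimensional Benjamin–Ono (2DBO) equation reduces to the cylindrical Benjamin–Ono (cBO) equation, which is not known to be integrable. Its dispersive shock waves (DSWs) have so far been described by formal averaging and by simulation. We prove that the cBO equation, and hence the 2DBO equation, has an exact self-similar DSW for every value of the dispersion. As the dispersion tends to zero, these solutions are shown to obey the Whitham equations of Ablowitz, Demirci and Ma. The limiting modulation is found in closed form. It determines the mean, the local waveform, the leading edge and the height of the leading crest. For weak steps or strongly curved fronts, the self-similar DSW is shown to be unique and to attract all admissible step-like solutions.

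## 1. Introduction

A jump in a weakly dispersive medium develops into an expanding train of oscillations, called a dispersive shock wave. Gurevich and Pitaevskii [1] described it for the Korteweg–de Vries (KdV) equation by Whitham's averaging method [2]. Proofs of such descriptions, starting with Lax and Levermore [3], have usually relied on integrability.

Ablowitz, Demirci and Ma [4] considered a step across a parabola for the Kadomtsev–Petviashvili (KP) equation and for the 2DBO equation [5]. They reduced these problems to the cylindrical KdV and cBO equations, derived the Whitham systems formally, and solved them numerically. The formal theory was later extended to general modulations of 2DBO waves [6] and to three dimensions [7].

For KP, Quastel and Rodriguez [8] recently found the weak limits of the parabolic shock and of its square, starting from an exact solution formula. For the planar Benjamin–Ono (BO) equation, the modulation solution for a step is in [9], and there is a rigorous small dispersion theory based on the Lax pair; see [10] and the survey [11]. Neither tool is available for 2DBO or cBO. For these equations we know of no earlier proof of the Whitham description of a DSW, and no analytical DSW solution of the modulation system.

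Here we obtain both. The starting point is that the state behind a cylindrical front decays like $t^{-1/2}$, which is also the rate dictated by the BO scaling. A DSW can therefore be exactly self-similar, oscillations included. With $\delta$ the dispersion parameter of Section 2, our results are as follows.

1. For every $\delta>0$ there is a smooth self-similar DSW (Theorem 1).
2. As $\delta\to0$, every family of such DSWs approaches one explicit modulated periodic wave, whose parameters solve the Whitham system of [4] (Theorem 2). The leading crest is about $2.57$ times the jump, compared with $4$ in the planar modulation solution.
3. For every $\delta$, step-like solutions stay bounded in similarity variables, in an $L^2$ sense. For large $\delta$ they all converge to the self-similar DSW (Theorem 3).

We do not prove uniqueness or attraction for small $\delta$. In that regime Theorem 2 concerns the step released at the focal time of the front. It does not cover the transient from a step released later, which is the case simulated in [4].

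Several ideas are borrowed. Modulations whose crests are at rest occur in the formal theory of viscous bores [12, 13]. Our averaging proof combines the classification of steady BO waves by Amick and Toland [14] with a pointwise Hamiltonian of the type introduced by Cabré and Solà-Morales [15]. The existence proofs adapt the Leray–Hopf method [16] and the local smoothing argument of Ginibre and Velo [17]. Attraction is proved by the relative energy method [18].

Section 2 introduces the similarity variables, and Section 3 constructs the DSWs. In Section 4 we derive and solve their modulation equations. Section 5 treats the initial value problem, and Section 6 concludes.

## 2. Reduction of the 2DBO equation to a similarity equation

The 2DBO equation is
$$(u_t+uu_x+\epsilon\mathcal Hu_{xx})_x+u_{yy}=0 .$$
The Hilbert transform is normalized so that $\mathcal H\partial_x=-|D|$, where $D=-i\partial_x$. Let $t_0>0$ and $\eta=x+y^2/(2t_0+4t)$. As shown in [4], $u=f(\eta,t)$ is a solution if $f$ solves the cBO equation
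$$f_t+ff_\eta+\frac{f}{2t+t_0}+\epsilon\mathcal Hf_{\eta\eta}=0. \tag{2.1}$$
For a unit downward step, the state on the right is $0$ and the state on the left is $R(t)=(1+2t/t_0)^{-1/2}$. From now on the letters $x,y$ are free for other uses.

We set
$$f=R\,\phi(\xi,s),\qquad \xi=\frac{R\eta}{t_0},\qquad s=-\log R,\qquad \delta=\frac{\epsilon}{t_0}.$$
Since $R'=-R^3/t_0$, Eq. (2.1) becomes the autonomous equation
$$\phi_s+(\phi-\xi)\phi_\xi=\delta|D|\phi_\xi . \tag{2.2}$$
A step of height $h_0$ leads, after rescaling, to the same problem with $\delta=\epsilon/(h_0^2t_0)$.

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\mathbb R)$. Fix a smooth $S$ with $S=1$ for $\xi\le-2$, $S=0$ for $\xi\ge2$, and $-\frac12\le S'\le0$. Put
$$v=\phi-S,\qquad F=(S-\xi)S'-\delta|D|S'\in L^2 .$$
For smooth decaying $v$, multiplying (2.2) by $v$ gives
$$\frac{d}{ds}\|v\|^2=-\int(1+S')v^2\,d\xi-2\langle F,v\rangle .$$

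We call a distributional solution of (2.2) *admissible* if $v$ is weakly continuous in $s\ge0$ with values in $L^2$ and, for all $s$,
$$e^s\|v(s)\|^2\le\|v(0)\|^2-\int_0^se^{s'}\int(S'v^2+2Fv)\,d\xi\,ds'. \tag{2.3}$$
The negative of the inner integral is at most $\frac34\|v\|^2+4\|F\|^2$. Gronwall's inequality therefore gives
$$\|v(s)\|^2\le e^{-s/4}\|v(0)\|^2+16\|F\|^2. \tag{2.4}$$

A *profile* is an admissible solution $\Phi(\xi)$ independent of $s$. Equivalently, $v=\Phi-S\in L^2$ and
$$(\Phi-\xi)\Phi'=\delta|D|\Phi',\qquad \int(1+S')v^2\,d\xi+2\langle F,v\rangle\le0. \tag{2.5}$$
Every profile satisfies $\|\Phi-S\|\le4\|F\|\le C(1+\delta)$.

A profile gives the solution $f=R\,\Phi(R\eta/t_0)$ of cBO, and hence a solution of 2DBO, for all $t>-t_0/2$. As $t$ decreases to the focal time $-t_0/2$,
$$\int|f/R-\mathbf 1_{\eta<0}|^2d\eta=t_0R^{-1}\|\Phi-\mathbf 1_{\xi<0}\|^2\to0 .$$
Thus a profile solves the Riemann problem posed at the focus.

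## 3. Self-similar dispersive shock waves in the cBO equation

**Theorem 1.** *For every $\delta>0$ there is a profile. Every profile is smooth.*

*Proof.* For $0<\nu\le1$ and $\Phi=S+v$, let
$$\mathcal N(v)=-\nu v''+(\Phi-\xi)\Phi'-\delta|D|\Phi'.$$
If $v\in C_c^\infty$, then
$$\langle\mathcal N(v),v\rangle=\nu\|v'\|^2+\tfrac12\int(1+S')v^2\,d\xi+\langle F,v\rangle, \tag{3.1}$$
which is positive when $\|v\|>4\|F\|$.

Choose increasing finite dimensional spaces $V_n\subset C_c^\infty$ whose union contains a dense subset of each $H_0^1(-m,m)$. Brouwer's theorem gives $v_n\in V_n$ with $\mathcal N(v_n)\perp V_n$. By (3.1), the $v_n$ are bounded in $H^1$. A weak limit $v=v_\nu$ solves $\mathcal N(v)=0$ and satisfies the inequality in (2.5). One integration gives
$$\delta|D|\Phi+\nu v'=\tfrac12\Phi^2-\xi v-N,\qquad N'=\xi S'-v. \tag{3.2}$$

Testing with a fixed bump function bounds the constant of integration in $N$. The right side of (3.2) is then bounded in $L^1_{loc}$, uniformly in $\nu$. For $\zeta\in C_c^\infty$ the commutator $[|D|,\zeta]$ is bounded on $L^2$. Hence $(1+\delta|D|+\nu\partial_\xi)(\zeta v_\nu)$ is bounded in $L^1+L^2\subset H^{-3/4}$, and $\zeta v_\nu$ is bounded in $H^{1/4}$.

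As $\nu\to0$, a subsequence converges weakly in $L^2$ and strongly in $L^2_{loc}$. Its limit satisfies both parts of (2.5).

Any profile satisfies (3.2) with $\nu=0$. The operator $|D|$ is elliptic of order one, and its kernel off the diagonal is $-1/(\pi(\xi-\xi')^2)$. Thus $|D|\Phi\in H^\sigma_{loc}$ implies $\Phi\in H^{\sigma+1}_{loc}$, the contribution of distant points being controlled by $\int|\Phi|(1+\xi^2)^{-1}d\xi$. From $\Phi^2\in L^1_{loc}$ we get $\Phi\in H^{1/4}_{loc}\subset L^4_{loc}$, then $\Phi\in H^1_{loc}$, and then $\Phi\in H^m_{loc}$ for all $m$. ∎

## 4. The small dispersion limit

In this section $\Phi=\Phi_\delta$ is any profile and $0<\delta\le1$. Constants do not depend on $\delta$ or on the choice of profile.

### 4.1 Whitham modulation equations for cBO – exact conservation laws

Let $\Psi=\Phi-\xi$ and $G_\delta=N+\frac12\xi^2-\xi S$. Then (3.2) with $\nu=0$ reads
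$$\delta|D|\Phi=\tfrac12\Psi^2-G_\delta,\qquad G_\delta'=-\Psi. \tag{4.1}$$
This is the first conservation law. Let $P_y(\xi)=y/(\pi(\xi^2+y^2))$, and let $U(\xi,y)=P_y*\Phi$ be the harmonic extension of $\Phi$.

**Lemma 1.** *For $|\xi|\le M$, $j\ge0$ and $y>0$,*
$$|\Phi^{(j)}(\xi)|\le C_{j,M}\,\delta^{-j},\qquad|\nabla U(\xi,y)|\le\frac{C_M}{\delta+y}. \tag{4.2}$$

*Proof.* We have $\|v\|\le C$ and $|N(0)|\le C$. Hence $|N(\xi)|\le C(1+|\xi|)^{1/2}$ by (3.2). Each term on the right of (3.2) is therefore integrable against $P_\delta(\xi_0-\cdot)$. Since $\big|\delta|D|P_\delta\big|\le P_\delta$, at $\xi_0$ we obtain
$$\tfrac12P_\delta*\Phi^2\le P_\delta*\big(|\Phi|+|\xi v|+|N|\big).$$
For $|\xi_0|\le M$,
$$P_\delta*|\xi v|\le M\,P_\delta*|v|+\|\xi P_\delta\|\,\|v\|,\qquad\|\xi P_\delta\|\le C .$$
The Cauchy–Schwarz inequality gives $P_\delta*\Phi^2\le C_M\big(1+(P_\delta*\Phi^2)^{1/2}\big)$, so $P_\delta*\Phi^2\le C_M$.

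Thus $x\mapsto\Phi(\xi_0+\delta x)$ is bounded in $L^2(dx/(1+x^2))$. In the variable $x$, the coefficient of $|D|$ in (4.1) is one. The bootstrap of Theorem 1 now applies uniformly and gives the first bound.

The second bound follows from the first when $y\le\delta$. For $y\ge\delta$ we use $|\nabla U|\le Cy^{-1}P_y*|\Phi|$, the local bound on $\Phi$, and $\|v\|\le C$. ∎

Next define
$$E=\frac\delta2\int_0^\infty(U_y^2-U_\xi^2)\,dy,\qquad J_\delta=E-\tfrac16\Psi^3+G_\delta\Psi .$$
Since $U$ is harmonic and $U_y(\xi,0)=-|D|\Phi$,
$$E'=\delta\int_0^\infty\partial_y(U_\xi U_y)\,dy=\delta\,\Phi'\,|D|\Phi. \tag{4.3}$$
By (4.1), this equals $(\Psi'+1)(\frac12\Psi^2-G_\delta)$. We obtain the second conservation law,
$$J_\delta'=-\tfrac12\Psi^2-G_\delta. \tag{4.4}$$

By Lemma 1, $G_\delta$ and $J_\delta$ are bounded and Lipschitz on bounded sets, uniformly in $\delta$. Every sequence $\delta\to0$ therefore has a subsequence along which
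$$G_\delta\to G,\qquad J_\delta\to J$$
locally uniformly, and $\Phi_\delta-S\rightharpoonup\bar\Phi-S$ in $L^2$. We work along such a subsequence.

### 4.2 Whitham modulation equations for cBO – averaged conservation laws

For $0<k\le z$, Benjamin's periodic wave [19] at rest is
$$W_{k,z}(x)=-z+\frac{2k^2}{z-\sqrt{z^2-k^2}\,\cos kx}. \tag{4.5}$$
For $k=z$ it is the constant $z$. We let $W_{0,z}$ stand for either the constant $-z$ or the solitary wave $-z+4z/(1+z^2x^2)$.

We use the following theorem of Amick and Toland [14]. *If $z>0$, every bounded smooth solution of $|D|W=\frac12(W^2-z^2)$ on $\mathbb R$ which has a critical point is a translate of some $W_{k,z}$, $0\le k\le z$.* They state it for bounded harmonic functions $V$ in the half plane with $V_y=V-V^2$ on the boundary. The two forms are related by $W(x)=-z+2zV(zx,0)$.

**Lemma 2.** *There are continuous functions $0\le k\le z$ such that*
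$$G=\tfrac12z^2,\qquad J=\tfrac23k^3-\tfrac13z^3. \tag{4.6}$$
*If $\xi_\delta\to\xi_0$, the functions $\Psi(\xi_\delta+\delta x)$ are precompact in $C^\infty_{loc}$. Each of their limits is a translate of $W_{k(\xi_0),z(\xi_0)}$.*

*Proof.* Lemma 1 gives precompactness, and any limit $W$ is bounded together with its derivatives. The part of $\Phi$ in $|\xi-\xi_0|>1$ contributes $O(\delta)$ to $\delta\nabla U$ near $\xi_0$. The rescaled gradients of $U$ therefore converge to the gradient of the harmonic extension $\mathcal W$ of $W$. By (4.2) and dominated convergence, for every $x$,
$$|D|W=\tfrac12W^2-G(\xi_0),$$
$$\frac12\int_0^\infty(\mathcal W_y^2-\mathcal W_x^2)\,dy-\tfrac16W^3+G(\xi_0)W=J(\xi_0). \tag{4.7}$$

Suppose $G(\xi_0)\le0$. Test the first equation with $\zeta(x/L)$, where $\zeta\ge0$ is a bump function with $\zeta(0)=1$. The left side stays bounded as $L\to\infty$, so $G(\xi_0)=0$ and $W\in L^2$. The left side is then $O(L^{-1/2})$, so $W=0$. In this case (4.6) holds with $k=z=0$.

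Otherwise put $z=\sqrt{2G(\xi_0)}$. If $W$ had no critical point, it would be strictly monotone, and its limits would be the two constant solutions $\pm z$. The left side of (4.7) would tend to the two different values $\pm z^3/3$, which is impossible. Hence $W$ is a translate of some $W_{k,z}$.

With $w=W+z$, the last two terms on the left of (4.7) sum to
$$\tfrac12zw^2-\tfrac16w^3-\tfrac13z^3 .$$
If $k>0$, we average (4.7) over a period. The integral term has mean zero by Parseval's identity, and (4.5) gives
$$\overline w=2k,\qquad\overline{w^2}=4kz,\qquad\overline{w^3}=4k(3z^2-k^2).$$
This yields $J(\xi_0)=\frac23k^3-\frac13z^3$. If $k=0$, the same formula follows by letting $x\to\infty$. Thus $k$ and $z$ are determined by $G$ and $J$, and are continuous. ∎

We can now average the conservation laws. The function $w=W_{k,z}+z$ is nonnegative. Its integral over a period, or over a solitary wave, is $4\pi$. The mean of any translate of $W_{k,z}$ over $[-L,L]$ is therefore within $2\pi/L$ of $2k-z$. By Lemma 2,
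$$\limsup_{\delta\to0}\ \sup_{|\xi|\le M}\left|\frac1{2L}\int_{-L}^L\Psi(\xi+\delta x)\,dx-(2k-z)(\xi)\right|\le\frac{2\pi}L .$$
For fixed $L$, this moving average has the same weak limit as $\Psi$. Letting $L\to\infty$ gives $\Psi\rightharpoonup2k-z$. Also $\frac12\Psi^2\rightharpoonup G$, by (4.1).

Passing to the limit in (4.1) and (4.4), we find on the whole line
$$\big(\tfrac12z^2\big)'=z-2k,\qquad\big(\tfrac23k^3-\tfrac13z^3\big)'=-z^2, \tag{4.8}$$
together with
$$\bar\Phi=\xi+2k-z,\qquad\bar\Phi-S\in L^2. \tag{4.9}$$

### 4.3 Whitham modulation equations for cBO – Riemann type variables and exact solution

Since $z^2$ is $C^1$, so is $z^3$. Then (4.8) gives $(k^3)'=-3kz$. Where $k>0$, the system is
$$kk'=-z,\qquad zz'=z-2k. \tag{4.10}$$

The Whitham system derived formally in [4] is
$$a_t+2aa_\eta+\frac{a+b-c}{2t+t_0}=0,\qquad b_t+2bb_\eta+\frac{a+b-c}{2t+t_0}=0,\qquad c_t+2cc_\eta+\frac{b+c-a}{2t+t_0}=0. \tag{4.11}$$
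Substitute
$$a=\tfrac12R\,(\xi-k),\qquad b=\tfrac12R\,(\xi+k),\qquad c=\tfrac12R\,(\xi-z). \tag{4.12}$$
The first two equations both become $kk'=-z$, and the third becomes $zz'=z-2k$. So the limit of the profiles solves (4.11) wherever $k>0$.

To write the solution, define for $0\le\rho<1$
$$\mathcal K(\rho)=\frac{\rho}{(1-\rho)^{1/4}(1+\rho+2\rho^2)^{3/8}}\exp\left(\frac1{4\sqrt7}\arctan\frac{\sqrt7\,\rho}{2+\rho}\right),$$
and set
$$\xi_+=\left(1+\int_0^1\mathcal K(\rho)\,d\rho\right)^{-1}\approx0.64. \tag{4.13}$$

**Lemma 3.** *Equations (4.8)–(4.9) have exactly one continuous solution with $0\le k\le z$. For $\xi\ge\xi_+$ it is $k=0$, $z=\xi$. For $\xi<\xi_+$ it is given, with $0<\rho<1$, by*
$$k=\xi_+\mathcal K(\rho),\qquad z=\frac k\rho,\qquad\xi=\xi_+\left(1-\rho\,\mathcal K(\rho)+\int_0^\rho\mathcal K\right). \tag{4.14}$$

*Proof.* Section 4.2 provides a solution, so it suffices to identify it. The function $k$ is nonincreasing, and $k'\le-1$ where $k>0$. Hence $\{k>0\}=(-\infty,\xi_1)$ for some $\xi_1<\infty$.

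On $(\xi_1,\infty)$, $z$ is nondecreasing, and $z'=1$ where $z>0$. Condition (4.9) at $+\infty$ forces $z=\max(\xi,0)$ there. Condition (4.9) at $-\infty$ then excludes $\xi_1=-\infty$.

On $(-\infty,\xi_1)$ we take $k\in(0,\infty)$ as the independent variable and put $\rho=k/z\in(0,1]$. By (4.10),
$$\frac{d\xi}{dk}=-\rho,\qquad k\frac{d\rho}{dk}=\rho(1-\rho)(1+\rho+2\rho^2).$$
If $\rho\equiv1$, then $k=z=\xi_1-\xi$ and $\bar\Phi=\xi_1$, so $\xi_1=1$. This makes $z$ discontinuous at $\xi_1$, a contradiction.

Thus $\rho$ increases from $0$ to $1$. Differentiation shows that
$$\frac{\mathcal K'}{\mathcal K}=\frac1{\rho(1-\rho)(1+\rho+2\rho^2)},$$
so $k=C\mathcal K(\rho)$ with $C>0$. As $\rho\to0$ we have $z\to C$, and continuity of $z$ gives $C=\xi_1$. Integrating $d\xi=-\rho\,dk$ gives (4.14) with $\xi_1$ in place of $\xi_+$. Finally,
$$\bar\Phi=\xi_1\left(1+\int_0^\rho\mathcal K-\frac{(1-\rho)^2}{\rho}\,\mathcal K(\rho)\right).$$
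By (4.9), its limit as $\rho\to1$ must be $1$. Hence $\xi_1=\xi_+$. ∎

Since the limit is unique, the convergences above hold as $\delta\to0$ without passing to a subsequence.

### 4.4 Comparison between the profiles and the modulated wave

**Theorem 2.** *Let $\Phi_\delta$ be any profiles, and let $k,z$ be as in Lemma 3. Then the following hold as $\delta\to0$.*

*(a) $\Phi_\delta-\bar\Phi\rightharpoonup0$ in $L^2(\mathbb R)$, where $\bar\Phi=\xi+2k-z$.*

*(b) For every compact $I\subset(-\infty,\xi_+)$ and every $L>0$,*
$$\sup_{\xi\in I}\ \inf_{x_0}\ \sup_{|x|\le L}\big|\Phi_\delta(\xi+\delta x)-\xi-W_{k(\xi),z(\xi)}(x-x_0)\big|\to0 .$$
*The Riemann type variables (4.12) of this wave solve (4.11) for $\xi<\xi_+$.*

*(c) $\Phi_\delta\to0$ uniformly on compact subsets of $(\xi_+,\infty)$.*

*(d) For $M>\xi_+$, the maximum of $\Phi_\delta$ on $[-M,M]$ tends to $4\xi_+$. The points where it is attained tend to $\xi_+$.*

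*Proof.* Parts (a) and (b) follow from Lemmas 2 and 3 and from (4.9).

For (c) we must exclude isolated solitary waves, which Lemma 2 allows when $k=0$. Let $I\subset(\xi_+,\infty)$ be a compact interval, and let $I_r$ be its closed $r$-neighborhood. Fix $0<r_0<1$ with $I_{3r_0}\subset(\xi_+,\infty)$. On $I_{3r_0}$, the function $z_\delta=\sqrt{2G_\delta}$ tends uniformly to $\xi$ and has bounded derivative. Put
$$w=\Psi+z_\delta,\qquad\gamma=\Phi-w=\xi-z_\delta,\qquad Q=J_\delta+\tfrac13z_\delta^3 .$$
Equations (4.1) and (4.4) give the exact identities
$$\delta|D|\Phi=\tfrac12w^2-z_\delta w,\qquad Q=E+\tfrac12z_\delta w^2-\tfrac16w^3,\qquad Q'=-\tfrac12w^2. \tag{4.15}$$
Let $Y(r)=\int_{I_r}w^2$. Since $Q\to\frac23k^3=0$, we have $Y(r_0)\to0$. We shall improve this to $o(\delta)$ on a smaller interval. In Steps 1 and 2, $\ell\ge\delta$ and $r+3\ell\le r_0$.

*Step 1: an $L^1$ bound.* Take a smooth cutoff $\zeta_0$ supported in $I_{3r_0}$ and equal to one on $I_{2r_0}$. On $I_{2r_0}$ we have $\Phi-\zeta_0w=\gamma$, so $|D|(\Phi-\zeta_0w)$ is bounded in $L^2(I_{r_0})$. Kato's inequality $|D||g|\le\operatorname{sgn}(g)|D|g$ and (4.15) give, on $I_{r_0}$,
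$$z_\delta|w|+\delta|D||\zeta_0w|\le\tfrac12w^2+\delta\,\big||D|(\Phi-\zeta_0w)\big| .$$
Test this with a cutoff $0\le\zeta\le1$ supported in $I_{r+3\ell}$, equal to one on $I_{r+2\ell}$, and satisfying $\||D|\zeta\|=\|\zeta'\|\le C/\ell$. For $w_1=w\mathbf 1_{I_{r+2\ell}}$ we get
$$\|w_1\|_{L^1}\le C\big(Y(r+3\ell)+\delta/\ell\big). \tag{4.16}$$

*Step 2: the value of $Q$ at two good points.* We apply the weak type inequality to the Hardy–Littlewood maximal function of $w_1$. It gives points $\xi_1<\xi_2$, one in each component of $I_{r+\ell}\setminus I_r$, at which this maximal function is at most
$$m=C\min\big(1,\|w_1\|_{L^1}/\ell\big).$$
At these points $|w|\le m$ and $|\nabla P_y*w_1|\le Cm/y$.

On $|x|\le1$, the function $w(\xi_i+\delta x)$ has $L^1$ norm at most $2m$, and it is bounded in every $C^j$. By interpolation, its $C^2$ norm is at most $Cm^{9/10}$. Therefore
$$|\nabla P_y*w_1(\xi_i)|\le\frac{Cm^{9/10}}{\delta+y}. \tag{4.17}$$

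The remainder $\Phi_1=\Phi-w_1$ equals the Lipschitz function $\gamma$ within distance $\ell$ of any $\xi\in I_{r+\ell}$. Subtract the constant $\gamma(\xi)$ and use $|\nabla P_y(\xi')|\le C/(\xi'^2+y^2)$. This gives
$$|\nabla P_y*\Phi_1(\xi)|\le C\log\left(1+\frac{\ell^2}{y^2}\right)+\frac C{\ell+y}. \tag{4.18}$$

By (4.15), (4.17) and (4.18), $|Q(\xi_i)|\le Cm^{9/5}+C\delta/\ell$. Also $Y(r)\le2\big(Q(\xi_1)-Q(\xi_2)\big)$. Hence
$$Y(r)\le C\left(\frac{Y(r+3\ell)+\delta/\ell}{\ell}\right)^{9/5}+\frac{C\delta}\ell. \tag{4.19}$$

*Step 3: iteration.* Suppose $Y(r+3\ell)\le\beta$, where $\delta^{3/5}\le\beta\le1$ and $\ell=B\beta^{4/9}$ with $B\ge1$. Then $\delta/\ell\le\beta/B$. For a large fixed $B$, (4.19) gives $Y(r)\le\beta/2$.

Start from $\beta_0=\max(Y(r_0),\delta^{3/5})$ and repeat this halving. The total loss in $r$ is $O(\beta_0^{4/9})$, which tends to zero. Thus $Y(r_0/2)\le\delta^{3/5}$ for small $\delta$.

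*Step 4: conclusion.* Apply Steps 1 and 2 with $r=\ell=r_0/8$. Now $m^{9/5}=O(\delta^{27/25})=o(\delta)$.

Moreover, $\Phi_1-\bar\Phi\rightharpoonup0$ in $L^2$. Let $\bar U=P_y*\bar\Phi$. For each $y$, $\nabla P_y*\Phi_1\to\nabla\bar U$ uniformly on $I_{r+\ell}$. By (4.18), this convergence also holds in $L^2(dy)$. Together with (4.17), this gives
$$Q(\xi_i)=\delta\bar E(\xi_i)+o(\delta),\qquad\bar E=\frac12\int_0^\infty(\bar U_y^2-\bar U_\xi^2)\,dy .$$
Since $\bar\Phi=0$ on $(\xi_+,\infty)$, the calculation (4.3) shows that $\bar E$ is constant there. Hence $Y(r_0/8)=o(\delta)$.

As $|w'|\le C/\delta$, we have $\sup_I|w|^3\le CY(r_0/8)/\delta\to0$. Since also $\gamma\to0$, part (c) follows.

For (d), the crests in (b) have height $\xi+z+2\sqrt{z^2-k^2}$. By (4.10), the derivative of this height with respect to $\xi$ is
$$2(1-\rho)+4\sqrt{\frac{1-\rho}{1+\rho}}>0 .$$
The height tends to $4\xi_+$ as $\xi\uparrow\xi_+$. By Lemma 2, $\limsup\Phi_\delta(\xi_\delta)\le4\xi_+$ whenever $\xi_\delta\to\xi_+$. Together with (b) and (c), this proves (d). ∎

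In the original variables, the leading edge is the parabola $\eta=\xi_+\sqrt{t_0(t_0+2t)}$, and the leading crest has height $4\xi_+R(t)$. Since the profile does not depend on $t$, Theorem 2 describes these solutions at all times.

## 5. Comparison with solutions of the initial value problem

We now allow any initial data $\phi_0\in S+L^2$. This class includes the sharp step and the hyperbolic tangent step used in [4].

**Theorem 3.** *(a) For every $\delta>0$ and every $\phi_0\in S+L^2$ there is an admissible solution. Every admissible solution satisfies (2.4). In particular, $\|f-RS(\xi)\|_{L^2(d\eta)}=O(t^{-1/4})$.*

*(b) There are constants $C_0$ and $\delta_0>C_0^2$ such that, for $\delta\ge\delta_0$, the profile $\Phi$ is unique and every admissible solution satisfies*
$$\|\phi(s)-\Phi\|^2\le R(t)^{\,1-C_0/\sqrt\delta}\,\|\phi_0-\Phi\|^2 .$$

No smallness of $\phi_0-\Phi$ is required. The proof occupies the rest of this section.

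### 5.1 Existence of admissible solutions

In the variables $(\eta,t)$, with $v=\phi-S(R\eta/t_0)$, consider
$$\phi_t+R\phi\phi_\eta-\epsilon|D|\phi_\eta=\nu v_{\eta\eta},\qquad0<\nu\le1 .$$
This is a semilinear parabolic equation for $v$. It is locally well posed in $L^2$, and its solutions are smooth for $t>0$. They satisfy (2.3), hence (2.4), and so they are global.

Let $\omega=2+\arctan\eta$ and $q=\sqrt{\omega'}\,v$. We use the local smoothing estimate (cf. [17])
$$\int\omega\,v\,|D|v_\eta\,d\eta=-\big\||D|^{1/2}q\big\|^2+O(\|v\|^2).$$
In Fourier variables it follows from
$$\frac{p|p|-l|l|}{p-l}=|p|+|l|+O(|p-l|)$$
and the boundedness of $[|D|,\sqrt{\omega'}]$ on $L^2$. The cubic term obeys
$$\int\omega'|v|^3\,d\eta\le\|v\|\,\|q\|_{L^4}^2\le C\|v\|^2\,\big\||D|^{1/2}q\big\| .$$

Multiplying the equation by $\omega v$ therefore bounds $v$ in $L^2(0,T;H^{1/2}_{loc})$, uniformly in $\nu$. The equation also bounds $v_t$ in $L^\infty(0,T;H^{-2})$. By the Aubin–Lions and Arzelà–Ascoli theorems, a subsequence converges strongly in $L^2_{loc}$ of space-time, and weakly in $L^2$ at each time. Since $S'$ has compact support, (2.3) passes to the limit.

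Finally, $\|f-RS\|_{L^2(d\eta)}=\sqrt{t_0R}\,\|v\|_{L^2(d\xi)}$. This proves (a).

### 5.2 A profile with small slope

**Lemma 4.** *For large $\delta$, the equation in (2.5) has a solution $\Phi\in S+L^2$ with $\|\Phi'\|_\infty\le C_0\delta^{-1/2}$.*

*Proof.* We separate an explicit oscillatory tail and use a contraction, as Correia, Côte and Vega [20] do for self-similar modified KdV solutions. Put
$$h=\delta^{-1/2},\qquad\xi=1+\sqrt\delta\,x,\qquad\Phi=1+\sqrt\delta\,\varphi(x).$$
Then $\Phi'=\varphi'$, and the equation becomes
$$\Lambda\varphi'=\varphi\varphi',\qquad\Lambda=|D|+x .$$

Choose a smooth $\sigma$ equal to $0$ for $x\le0$ and $1$ for $x\ge1$. Choose a smooth $\chi$ equal to $1$ for $x\le-2$ and $0$ for $x\ge-1$. Define
$$e_1=\chi x^{-1}e^{-ix^2/2},\qquad e_2=\chi x^{-3}e^{-ix^2}.$$
Let $\mathcal X$ and $\mathcal Y$ be the spaces with norms
$$\|r\|_{\mathcal X}=\|(1+|x|)r\|+\|r'\|+\|r'\|_\infty+\|xr'\|_{L^2(0,\infty)},\qquad\|g\|_{\mathcal Y}=\|(1+|x|)g\| .$$
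We seek
$$\varphi=-h\sigma+\operatorname{Re}(Ae_1)+r,\qquad A\in\mathbb C,\quad r\in\mathcal X\text{ real}. \tag{5.1}$$

*The tail.* By nonstationary phase, $\hat e_1(p)$ and $\hat e_2(p)$ are smooth and rapidly decreasing on $p\le0$. Hence $(|D|-D)e_j'\in\mathcal Y$. Direct differentiation gives, modulo $\mathcal Y$,
$$(D+x)e_1'\equiv0,\qquad(D+x)e_2'\equiv2i\chi x^{-1}e^{-ix^2}\equiv-2e_1e_1' .$$
Thus
$$\Lambda\sigma'\in\mathcal Y,\qquad\Lambda e_1'\in\mathcal Y,\qquad\Lambda e_2'+2e_1e_1'\in\mathcal Y. \tag{5.2}$$

*The linear problem.* We claim that, for real $g\in\mathcal Y$, the equation $\Lambda\varphi'=g$ has a solution of the form (5.1), given by a bounded real linear map $(A,r)=\mathcal L(h,g)$. By (5.2) it suffices to treat $h=0$.

With $w=\varphi'$, the equation is $(|p|+i\partial_p)\hat w=\hat g$. Its unique solution with $\hat w(0)=0$ is
$$\hat w=e^{ip|p|/2}\,\theta(p),\qquad\theta(p)=-i\int_0^pe^{-il|l|/2}\,\hat g(l)\,dl .$$
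Here $\hat g\in H^1$ and $\theta(-p)=\overline{\theta(p)}$. For $p\ge1$,
$$\int_p^\infty e^{-il^2/2}\hat g\,dl=\frac{e^{-ip^2/2}\hat g(p)}{ip}+\int_p^\infty e^{-il^2/2}\Big(\frac{\hat g}{il}\Big)'dl .$$
So $\theta$ has a limit $\theta_\infty(g)$ at $+\infty$. By Hardy's inequality, $\theta-\theta_\infty\in L^2(0,\infty)$. Both are bounded in terms of $\|g\|_{\mathcal Y}$.

For $g_A=\Lambda\operatorname{Re}(Ae_1')$ the solution is $w=\operatorname{Re}(Ae_1')$, which is not in $L^2$ unless $A=0$. The real linear map $A\mapsto\theta_\infty(g_A)$ of $\mathbb C$ to itself is therefore injective, and hence invertible. We choose $A$ with $\theta_\infty(g-g_A)=0$, and replace $g$ by $g-g_A$.

Now $\theta\in H^1(\mathbb R)\cap H^2_{loc}$ and $\theta(0)=0$. Define $\hat r=\hat w/(ip)$. Then $\hat r\in H^1$ and $r'=w\in L^2$, which controls the first two terms of $\|r\|_{\mathcal X}$.

Let $\Pi$ be the projection onto positive frequencies. Since $\hat w(0)=0$, we have $(D+x)\Pi w=\Pi g$. Thus $e^{ix^2/2}\Pi w\in H^1$, and $w=2\operatorname{Re}\Pi w$ is bounded.

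For $x>0$, an integration by parts in the inversion formula gives
$$2\pi w(x)=\int\frac{\hat g(p)e^{ipx}}{x+|p|}\,dp-i\int\frac{\operatorname{sgn}(p)\,\hat w(p)e^{ipx}}{(x+|p|)^2}\,dp .$$
Write $(x+|p|)^{-j}=\int_0^\infty y^{j-1}e^{-y(x+|p|)}dy$ for $j=1,2$. Then
$$|w(x)|\le x^{-1}\sup_y|P_y*g(x)|+x^{-2}\sup_y|P_y*\mathcal Hw(x)| .$$
The maximal theorem bounds $\|xw\|_{L^2(1,\infty)}$. This proves the claim.

*The nonlinear problem.* For $\varphi$ as in (5.1), set
$$\varphi_2=-\tfrac14\operatorname{Re}(A^2e_2)\in\mathcal X,\qquad g=\varphi\varphi'-\Lambda\varphi_2' .$$
Then $g$ is a bounded quadratic function of $(h,A,r)$ with values in $\mathcal Y$. Indeed, the products involving $r$ are controlled by $\|r\|_{\mathcal X}$, because $xe_1$ and $e_1'$ are bounded and $\sigma$ is supported in $x\ge0$. The functions $\sigma$ and $e_1$ have disjoint supports. The only remaining term of $\varphi\varphi'$ outside $\mathcal Y$ is $\frac12\operatorname{Re}(A^2e_1e_1')$, and by (5.2) it is cancelled modulo $\mathcal Y$ by $\Lambda\varphi_2'$.

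For small $h$, the map
$$(A,r)\mapsto\mathcal L(h,g)+(0,\varphi_2)$$
is therefore a contraction on a ball of radius $Ch$ in $\mathbb C\times\mathcal X$. Its fixed point satisfies $\Lambda\varphi'=\varphi\varphi'$, $\varphi+h\sigma\in L^2$ and $\|\varphi'\|_\infty\le C_0h$. ∎

### 5.3 Convergence to the profile

Let $\Phi=S+v_*$ be given by Lemma 4, and let $\phi=S+v$ be admissible. For test functions $\psi$, Eq. (2.2) gives
$$\Big(\frac d{ds}+1\Big)\langle v,\psi\rangle=\big\langle v,(S-\xi)\psi'-\delta|D|\psi'\big\rangle+\tfrac12\langle v^2,\psi'\rangle-\langle F,\psi\rangle .$$

Let $\psi_n$ be mollifications of $v_*$. Since $\Phi-\xi$ is Lipschitz, Friedrichs' commutator lemma gives
$$(\Phi-\xi)\psi_n'-\delta|D|\psi_n'\to-F-S'v_*\quad\text{in }L^2 .$$
In particular $\xi\psi_n'\in L^2$, so a cutoff argument allows $\psi_n$ as a test function. Also $\psi_n'\to v_*'$ boundedly almost everywhere. In the limit,
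$$\Big(\frac d{ds}+1\Big)\langle v,v_*\rangle=-\int\Big(S'vv_*+vv_*v_*'-\tfrac12v^2v_*'+F(v+v_*)\Big)d\xi. \tag{5.3}$$

The same calculation applies with $v=v_*$. Since $\int v_*^2v_*'=0$, it shows that $v_*$ satisfies (2.3) with equality. So $\Phi$ is a profile.

Now add (2.3) for $v$ and for $v_*$, and subtract twice the integrated form of (5.3). The result is
$$e^s\|\phi(s)-\Phi\|^2\le\|\phi_0-\Phi\|^2-\int_0^se^{s'}\int\Phi'\,(\phi-\Phi)^2\,d\xi\,ds' .$$
Since $|\Phi'|\le C_0/\sqrt\delta$ and $e^{-s}=R$, Gronwall's inequality gives the estimate in (b). Applying it to a second profile and letting $s\to\infty$ gives uniqueness. ∎

## 6. Conclusion

The cBO equation, and with it the 2DBO equation along a parabolic front, has an exact self-similar DSW for every value of the dispersion. For these solutions the modulation system of [4] is the true small dispersion limit, and its solution is given in closed form by (4.12)–(4.14). The proof uses two exact conservation laws and the classification of steady BO waves, with no integrability of cBO. For large $\delta$, the self-similar DSW is the long time state of every admissible step-like solution.

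For small $\delta$, it remains open whether the profile is unique and whether it attracts the solution with a step at $t=0$. The phase $x_0$ in Theorem 2(b) is also undetermined.
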